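# Tensor products of Mirković–Vilonen polytopes: two-sided bounds and an edge rule in every symmetrizable type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Naito and Sagaki proved, in finite type, that the MV polytope $P$ of a tensor product $b_1\otimes b_2$ lies in the Minkowski sum $P_1+P_2$ of the polytopes of the factors. For every symmetrizable Kac–Moody algebra we prove a sharper upper bound and a lower bound. We also give a local rule for when an edge of $P_1+P_2$ lies in $P$. It yields a necessary and sufficient condition for $P=P_1+P_2$ in terms of $P_1$ and $P_2$ alone.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with simple roots $\alpha_i$ ($i\in I$) and root lattice $Q$. Put $Q_+=\sum\mathbb Z_{\ge0}\alpha_i$ and $C=\sum\mathbb R_{\ge0}\alpha_i$. Normalize the invariant form so that $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$.

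Each element $b$ of a highest weight crystal $B(\lambda)$ has a polytope $P(b)$, with highest vertex $\lambda$ and lowest vertex $\operatorname{wt}b$. It was defined by Tingley and Webster [TW] and is recalled in §2. By [TW, Theorems A and C], it is the MV polytope of [A, Kam] in finite type, and it underlies the affine MV polytope of [BKT] in symmetric affine type. We do not consider decorations.

Fix $b_1\in B(\lambda_1)$ and $b_2\in B(\lambda_2)$. The connected component of $b_1\otimes b_2$ is isomorphic to a unique $B(\lambda)$. Let $b\in B(\lambda)$ correspond to $b_1\otimes b_2$, and write
$$P_1=P(b_1),\qquad P_2=P(b_2),\qquad P=P(b_1\otimes b_2):=P(b).$$

### Previous results

For $\mathfrak g$ of finite type, Kato, Naito and Sagaki proved
$$P\subset P_1+P_2,$$
first for extremal $b_1$ [KNS1] and then in general [KNS2]. (Their Langlands dual algebra is our $\mathfrak g$.) To my knowledge this is still the best general estimate, and it has not been extended beyond finite type. The proof in [KNS2] reaches each vertex from the lowest one along a reduced word, which is not possible in general when the Weyl group is infinite.

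Recent work in type $A$ treats different questions. Koshevoy, Li and Zhang [KLZ] decide when a Minkowski sum of Schubert matroid polytopes is an MV polytope. Z. Li [LiZ] realizes Minkowski sums by concatenating paths, with operators different from those of the tensor product crystal.

### New results

All three statements hold for every symmetrizable $\mathfrak g$.

**Theorem A (two-sided bound).** *There is $d\in B(\lambda)$ such that the polytope $P_2':=P(d)-\lambda_1$ is contained in $P_2$, has lowest vertex $\operatorname{wt}b_2$, and satisfies*
$$(P_1+\operatorname{wt}b_2)\cup(\lambda_1+P_2')\ \subset\ P\ \subset\ P_1+P_2'.$$
*In particular,*
$$P_1+\operatorname{wt}b_2\ \subset\ P\ \subset\ P_1+\bigl(P_2\cap(\lambda-\lambda_1-C)\bigr)\ \subset\ P_1+P_2. \tag{1}$$

The last inclusion in (1) is strict whenever $\lambda\ne\lambda_1+\lambda_2$.

Every edge of these polytopes is parallel to an element of $Q_+$ (see [TW] or Lemma 4.2). Thus an edge $E$ of $P_1+P_2$ has a lower and an upper endpoint. It decomposes uniquely as $E=E_1+E_2$, where
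$$E_1=[\mu-\beta,\ \mu],\qquad E_2=[\mu_2-\gamma,\ \mu_2]$$
are faces of $P_1$ and $P_2$. Here $\beta,\gamma\in Q_+$ are proportional, and one of them may be zero. Pair the midpoint of $E_1$ with the edge vector of $E_2$:
$$m(E)=(\mu-\tfrac12\beta,\ \gamma).$$

**Theorem B (edge rule).** *Every edge $E$ of $P_1+P_2$ has $m(E)\ge0$. The edge $E$ lies in $P$ if and only if its lower endpoint lies in $P$ and $m(E)=0$.*

In finite type, the inequality $m(E)\ge0$ alone is a special case of the key inequality of [KNS2, §3.2].

**Corollary C (equality cases).**

1. *$P=P_1+P_2$ if and only if $m(E)=0$ for every edge $E$ of $P_1+P_2$.*
2. *$P=P_1+\operatorname{wt}b_2$ if and only if $\varepsilon_i^*(b_1)+\varepsilon_i(b_2)\le\lambda_1(\alpha_i^\vee)$ for all $i$.*
3. *For any number of factors, $P(b_1\otimes\dots\otimes b_n)\subset\sum_jP(b_j)$. Equality holds if and only if $P(b_j\otimes b_k)=P(b_j)+P(b_k)$ for all $j<k$.*

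**Examples.** Let $u_\lambda$ denote the highest element of $B(\lambda)$.

(a) For $\mathfrak{sl}_3$, take $b_1=\tilde f_2\tilde f_1u_{2\varpi_1}$ and $b_2=\tilde f_1u_{\varpi_1}$. Then $\lambda=\varpi_1+\varpi_2$, and both new bounds in (1) equal $P=\operatorname{conv}\{0,\alpha_2,\alpha_1+\alpha_2\}$. However, $(P_1+P_2)\cap\operatorname{conv}(W\lambda)$ contains $\alpha_1\notin P$. So (1) is stronger than [KNS2] even when the latter is combined with $P\subset\operatorname{conv}(W\lambda)$.

(b) In affine type, let $\lambda_1$ have positive level and let $P_2$ have an edge parallel to the null root. Then $P\ne P_1+P_2$ for every $b_1$, by Corollary C(1).

### Method and credits

We add one simple root and realize $b_1\otimes b_2$ as a simple module over the larger Khovanov–Lauda–Rouquier (KLR) algebra. This module has two factorizations, and comparing them gives Theorem A. Theorem B comes from computing orders of vanishing at $q=0$ in the larger quantum group.

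Realizing tensor products by enlarging the Dynkin diagram is a known device [LiY, FL, FH], and Lemma 3.1 is close to the crystal computation in [LW]. Unmixed pairs are taken from [TW]. Proposition 4.1 is a Kac–Moody version of the "politeness" of the dual canonical basis, studied in finite type by Baumann [Ba].

## 2. Background

### Crystals

We use the following facts from [K1, K2, K3]. Let $B=B(\infty)$, with highest element $1$ and degree $|a|=-\operatorname{wt}a\in Q_+$. We identify
$$B(\lambda)=\{a\in B:\ \varepsilon_i^*(a)\le\lambda(\alpha_i^\vee)\text{ for all }i\}.$$
This identification shifts weights by $\lambda$ and preserves $\varepsilon_i$. It commutes with $\tilde f_i$ whenever $\tilde f_ia\neq0$ in $B(\lambda)$. The tensor product rule is
$$
\begin{aligned}
\varepsilon_i(a\otimes a')&=\max\{\varepsilon_i(a),\ \varepsilon_i(a')-(\operatorname{wt}a)(\alpha_i^\vee)\},\\
\tilde f_i(a\otimes a')&=\begin{cases}\tilde f_ia\otimes a'&\text{if }\varphi_i(a)>\varepsilon_i(a'),\\ a\otimes\tilde f_ia'&\text{otherwise.}\end{cases}
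\end{aligned}\tag{2}
$$

Let $B_j=\{[n]_j:n\in\mathbb Z\}$ be the elementary crystal. Its element $[0]_j$ has weight $0$, with $\varepsilon_j=0$ and $\varepsilon_i=-\infty$ for $i\ne j$. The Kashiwara embedding
$$\Psi_j:B\to B\otimes B_j,\qquad a\mapsto(\tilde e_j^*)^{n}a\otimes[-n]_j,\qquad n=\varepsilon_j^*(a),$$
is a strict embedding of crystals.

### KLR algebras

Let $R(\nu)$, $\nu\in Q_+$, be the algebras of [KL1, KL2] over an algebraically closed field. Modules are graded and finite-dimensional, and we ignore grading shifts. For an $R(\nu)$-module $X$ write $|X|=\nu$.

A *word* of $X$ is a sequence $\mathbf i$ in $I$ with $e(\mathbf i)X\neq0$. A *prefix weight* of $X$ is a sum $\alpha_{i_1}+\dots+\alpha_{i_s}$, $s\ge0$, for a word $\mathbf i$ of $X$. Suffix weights are defined likewise. Let $\Pi(X)$ be the convex hull of the prefix weights.

**(R1)** [KL1, KL2] Induction $X\circ Y$ is exact and left adjoint to the exact functor $\operatorname{Res}_{|X|,|Y|}$. The module $\operatorname{Res}_{\xi,\bullet}(X\circ Y)$ has a Mackey filtration indexed by decompositions $\xi=\xi'+\xi''$. Its layers are induced from $\operatorname{Res}_{\xi',\bullet}X\boxtimes\operatorname{Res}_{\xi'',\bullet}Y$. In particular, the words of $X\circ Y$ are the shuffles of words of $X$ and $Y$.

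**(R2)** [LV] The simple modules $L(a)$ are indexed by $a\in B$. The modules $L(i)\circ L(a)$ and $L(a)\circ L(i)$ have simple heads $L(\tilde f_ia)$ and $L(\tilde f_i^*a)$. The numbers $\varepsilon_i(a)$ and $\varepsilon_i^*(a)$ are the largest numbers of initial and of final letters $i$ in a word of $L(a)$.

Put $\Pi(a)=\Pi(L(a))$. For $a\in B(\lambda)$ define
$$P(a)=\lambda-|a|+\Pi(a).$$
This is the character polytope of [TW], written in highest weight conventions.

### The quantum group

Let $\mathbf f=U_q^-(\mathfrak g)$ over $\mathbb Q(q)$, graded by $|f_i|=\alpha_i$. It is a domain. Give $\mathbf f\otimes\mathbf f$ the product
$$(x_1\otimes x_2)(y_1\otimes y_2)=q^{-(|x_2|,|y_1|)}x_1y_1\otimes x_2y_2 .$$
Let $r:\mathbf f\to\mathbf f\otimes\mathbf f$ be the algebra map with $r(f_i)=f_i\otimes1+1\otimes f_i$. Let $r_\xi$ be its component with first degree $\xi$. Kashiwara's form is the nondegenerate symmetric form with
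$$\langle1,1\rangle=1,\qquad\langle f_i,f_j\rangle=\delta_{ij},\qquad\langle x,yz\rangle=\langle r(x),y\otimes z\rangle .$$

The words of a homogeneous $x$ are the sequences $\mathbf i$ with $\langle x,f_{i_1}\cdots f_{i_n}\rangle\ne0$. Define prefix weights, suffix weights and $\Pi(x)$ as for modules. Then $\xi$ is a prefix weight exactly when $r_\xi x\ne0$, and $\Pi(xy)\subset\Pi(x)+\Pi(y)$.

**(Q1)** [K1; Lu, Ch. 14] The structure constants of the canonical basis $\{G(a)\}$ lie in $\mathbb Z[q^{\pm1}]$ and are invariant under $q\mapsto q^{-1}$. Its Gram matrix is regular at $q=0$ and equals the identity there. The same therefore holds for the Gram matrix of the dual basis $\{G^*(a)\}$.

**(Q2)** [KL1, KL2] The equations $\langle[L(a)],f_{i_1}\cdots f_{i_n}\rangle=\dim_qe(\mathbf i)L(a)$ define a basis $\{[L(a)]\}$ of $\mathbf f$.

**(Q3)** [K1, KL1, LV] Let $\partial_i$ be adjoint to left multiplication by $f_i$, and let $n=\varepsilon_i(a)$. For either basis $X_a=G^*(a)$ or $X_a=[L(a)]$, we have $\partial_i^{n+1}X_a=0$, and $\partial_i^nX_a$ is a nonzero multiple of $X_{\tilde e_i^na}$.

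For a rational function, $\operatorname{ord}$ denotes its order at $q=0$. Put
$$\operatorname{ord}\sum t_aG^*(a)=\min_a\operatorname{ord}t_a,$$
and similarly on tensor powers of $\mathbf f$. Write $x\equiv y$ if $\operatorname{ord}(x-y)>0$. By (Q1), $\operatorname{ord}\langle x,y\rangle\ge\operatorname{ord}x+\operatorname{ord}y$. Moreover, for $x\ne0$,
$$\langle x,x\rangle\text{ has order }2\operatorname{ord}x\text{ and positive lowest coefficient.}\tag{3}$$
Hence the form is nondegenerate on every subspace, and orthogonal projections do not lower orders.

### Unmixed pairs

Call an ordered pair of modules, or of homogeneous elements of $\mathbf f$, *unmixed* if no nonzero suffix weight of the first is a prefix weight of the second.

**Lemma 2.1.**

1. *If $(X,Y)$ is unmixed and both modules have simple heads, then $X\circ Y$ has a simple head. If $X,Y$ are simple, this head restricts to $X\boxtimes Y$.*
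2. *If $(x,y)$ is unmixed, then $r_{|x|}(xy)=x\otimes y$ and $\operatorname{ord}(xy)=\operatorname{ord}x+\operatorname{ord}y$.*

*Proof.* Only one Mackey layer survives, so $\operatorname{Res}_{|X|,|Y|}(X\circ Y)=X\boxtimes Y$. This subspace generates $X\circ Y$. A submodule of $X\circ Y$ is therefore proper exactly when its restriction lies in the unique maximal submodule of $X\boxtimes Y$. Thus the sum of all proper submodules is proper. The restriction of the head is a nonzero quotient of $X\boxtimes Y$, which proves the first assertion.

Likewise, only $(x\otimes1)(1\otimes y)$ contributes to $r_{|x|}(xy)$. Hence $\langle xy,xy\rangle=\langle x,x\rangle\langle y,y\rangle$, and (3) applies. ∎

For an unmixed pair $(L(a),L(a'))$, denote the head of $L(a)\circ L(a')$ by $L(a\nabla a')$.

## 3. Proof of Theorem A

Enlarge the Cartan datum to $\tilde I=I\sqcup\{o\}$ by setting
$$(\alpha_o,\alpha_o)=2,\qquad(\alpha_o,\alpha_i)=-(\lambda_1,\alpha_i)\quad(i\in I).\tag{4}$$
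This is again a symmetrizable Cartan datum. Let $\tilde B\supset B$ be its crystal $B(\infty)$, and write $o$ also for the element of degree $\alpha_o$. Put
$$H=\{h\in\tilde B:\varepsilon_i^*(h)=0\ \ \forall i\in I\},\qquad K=\{k\in\tilde B:\varepsilon_i(k)=0\ \ \forall i\in I\}.$$
Nonempty words of $L(h)$ end in $o$, and nonempty words of $L(k)$ begin with $o$. So $h\nabla a$ and $a\nabla k$ are defined for all $a\in B$.

**Lemma 3.1.** *Let $a\in B$, $h\in H$, $k\in K$ and $i\in I$.*

1. *The prefixes without $o$ of words of $L(a\nabla k)$ are exactly the prefixes of words of $L(a)$. Moreover, $\varepsilon_i(a\nabla k)=\varepsilon_i(a)$ and $\tilde f_i(a\nabla k)=(\tilde f_ia)\nabla k$.*
2. *If $\varphi_i(h)>0$, then $\tilde f_ih\in H$. Both formulas (2) hold for $h\nabla a$, with $\nabla$ in place of $\otimes$.*

*Proof.* 1. One inclusion of prefixes follows from the description of words as shuffles. The other follows from $\operatorname{Res}L(a\nabla k)=L(a)\boxtimes L(k)$. This also gives the formula for $\varepsilon_i$. By Lemma 2.1, $(L(i)\circ L(a))\circ L(k)$ has a simple head. Both $L(\tilde f_i(a\nabla k))$ and $L((\tilde f_ia)\nabla k)$ are quotients of this module, so they coincide.

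2. If $\varphi_i(h)>0$, then for all $j\in I$ we have
$$\Psi_j(\tilde f_ih)=\tilde f_i(h\otimes[0]_j)=\tilde f_ih\otimes[0]_j .$$
Hence $\tilde f_ih\in H$.

The mirror image of part 1 gives $\varepsilon_j^*(h\nabla a)=\varepsilon_j^*(a)$ and $\tilde f_j^*(h\nabla a)=h\nabla\tilde f_j^*a$ for $j\in I$. Let $\Psi$ be a composite of Kashiwara embeddings along a sufficiently long sequence cycling through $I$. Then, for $a'\in\{a,\tilde f_ia\}$ and every $h'\in H$,
$$\Psi(h'\nabla a')=h'\otimes\sigma(a'),$$
where $\sigma(a')$ lies in a tensor product of elementary crystals and does not depend on $h'$.

We may assume that the leftmost $|I|$ factors of $\sigma(a)$ are the $[0]_j$, $j\in I$. Then $\varepsilon_i(\sigma(a))\ge0$. Taking $h'=1$ gives $\varepsilon_i(\sigma(a))=\varepsilon_i(a)$ and $\tilde f_i\sigma(a)=\sigma(\tilde f_ia)$. Now apply (2) to $h\otimes\sigma(a)$ and use that $\Psi$ is a strict embedding. ∎

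For $a\in B(\lambda_1)$ put $\hat a=a\nabla o$. By (4) and Lemma 3.1(1), for $i\in I$ the numbers $\varepsilon_i,\varphi_i$ of $\hat a\in\tilde B$ equal those of $a\in B(\lambda_1)$. Also, $a\mapsto\hat a$ commutes with every nonzero application of $\tilde f_i$. Starting from $\hat1=o\in H$, Lemma 3.1(2) shows inductively that $\hat a\in H$.

Consequently, the map
$$B(\lambda_1)\otimes B(\lambda_2)\to\tilde B,\qquad a\otimes a'\mapsto\hat a\nabla a',$$
preserves $\varepsilon_i$ and commutes with every nonzero application of $\tilde f_i$, for $i\in I$.

The highest element in the component of $b_1\otimes b_2$ has the form $1\otimes c$. Its image $o\nabla c$ lies in $K$. Write $b_1\otimes b_2=\tilde f_{j_1}\cdots\tilde f_{j_n}(1\otimes c)$, so that $b=\tilde f_{j_1}\cdots\tilde f_{j_n}1$. Lemma 3.1(1) now gives two factorizations of a single element:
$$\tilde b:=\hat b_1\nabla b_2=b\nabla(o\nabla c).\tag{5}$$

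**Proposition 3.2.** *There is $d\in B$ such that $L(b)$ is a quotient of $L(b_1)\circ L(d)$, and $L(d)\boxtimes L(c)$ is a composition factor of $\operatorname{Res}_{|d|,|c|}L(b_2)$.*

*Proof.* Apply $\operatorname{Res}_{|b|,\alpha_o,|c|}$ to the surjection $L(\hat b_1)\circ L(b_2)\to L(\tilde b)$. By (5) and Lemma 2.1, the target becomes $L(b)\boxtimes L(o)\boxtimes L(c)$.

Every word of $L(\hat b_1)$ ends in its unique letter $o$. So in the source only one Mackey layer survives. In this layer $|\hat b_1|$ splits as $(|b_1|,\alpha_o,0)$ and $|b_2|$ splits as $(\eta,0,|c|)$, where
$$\eta=|b|-|b_1|=|b_2|-|c|.$$
We have $\operatorname{Res}_{|b_1|,\alpha_o}L(\hat b_1)=L(b_1)\boxtimes L(o)$. Dropping the one-dimensional factor $L(o)$ gives a surjection of $R(|b|)\otimes R(|c|)$-modules
$$L(b_1)\circ\operatorname{Res}_{\eta,|c|}L(b_2)\longrightarrow L(b)\boxtimes L(c),$$
where induction involves only the factor $R(\eta)$. By adjunction there is a nonzero map
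$$L(b_1)\boxtimes\operatorname{Res}_{\eta,|c|}L(b_2)\longrightarrow\operatorname{Res}_{|b_1|,\eta}L(b)\boxtimes L(c).$$

A simple submodule of its image has the form $L(b_1)\boxtimes L(d)\boxtimes L(c)$. It is a subquotient of the source, which gives the second assertion. It embeds in the target, so
$$L(b_1)\boxtimes L(d)\hookrightarrow\operatorname{Res}_{|b_1|,\eta}L(b).\tag{6}$$
Adjunction gives the first assertion. ∎

*Proof of Theorem A.* By (6), $\varepsilon_i^*(d)\le\varepsilon_i^*(b)$, so $d\in B(\lambda)$. Proposition 3.2 and (6) give
$$\Pi(d)\subset\Pi(b_2),\qquad\Pi(b_1)\cup\bigl(|b_1|+\Pi(d)\bigr)\subset\Pi(b)\subset\Pi(b_1)+\Pi(d).$$
Since $\lambda-|d|=\lambda_1+\operatorname{wt}b_2$, we have $P_2'=\operatorname{wt}b_2+\Pi(d)\subset P_2$. Translating the second chain of inclusions by $\operatorname{wt}b=\operatorname{wt}b_1+\operatorname{wt}b_2$ proves the main assertion. Finally, $P(d)\subset\lambda-C$ gives (1). ∎

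## 4. Faces and the dual canonical basis

In this section the Cartan datum is arbitrary. In general $[L(a)]$ is not proportional to $G^*(a)$, so we must compare their polytopes.

**Proposition 4.1.** *Let $a\in B$.*

1. *$\Pi(G^*(a))=\Pi(a)$.*
2. *If $G^*(a)$ occurs in the expansion of a homogeneous $x$, then $\Pi(a)\subset\Pi(x)$.*
3. *If $\xi$ is a vertex of $\Pi(a)$, then $\operatorname{Res}_{\xi,\bullet}L(a)=L(a')\boxtimes L(a'')$ for an unmixed pair with $a=a'\nabla a''$. Moreover,*
$$r_\xi G^*(a)=\pm G^*(a')\otimes G^*(a''),\qquad G^*(a)\equiv\pm G^*(a')G^*(a'').$$

We call $a=a'\nabla a''$ the *factorization at $\xi$*.

*Proof.* Fix $\nu\in Q_+$ and an injective additive map $\theta:Q\to\mathbb R$. For $0\le\xi\le\nu$, let $F_\xi\subset\mathbf f_\nu$ be the subspace of elements all of whose prefix weights $\zeta$ satisfy $\theta(\zeta)\le\theta(\xi)$. These subspaces form a chain whose largest term is $\mathbf f_\nu$. The kernel of $r_\xi$ on $F_\xi$ is the preceding term, or $0$ if there is none.

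For each of the bases $X_a=[L(a)]$ and $X_a=G^*(a)$, we claim:

> $(*)$ The space $F_\xi$ is spanned by the $X_a$ it contains. Those not killed by $r_\xi$ are sent to nonzero multiples of pairwise distinct tensors $X_{a'}\otimes X_{a''}$.

Both assertions for $F_\xi$ imply the first assertion for the preceding term. By descending induction, it suffices to prove the second assertion assuming the first.

We use the following observation. Suppose $\mathbf i\mathbf j$ is a word of an element of $F_\xi$, and $\mathbf i$ has weight $\xi$. Then
$$\theta>0\text{ on nonempty suffixes of }\mathbf i,\qquad\theta<0\text{ on nonempty prefixes of }\mathbf j.\tag{7}$$

*Step 1: $(*)$ for simple modules.* Suppose $[L(a)]\in F_\xi$ and $\operatorname{Res}_{\xi,\bullet}L(a)\ne0$. Choose a simple submodule $L(a')\boxtimes L(a'')$ of this restriction. By (7) the pair is unmixed. Adjunction and Lemma 2.1 show that $a=a'\nabla a''$ and that the restriction equals $L(a')\boxtimes L(a'')$. In particular, the pair determines $a$.

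*Step 2: $(*)$ for the dual canonical basis.* On $F_\xi$, let $p$ be $r_\xi$ followed by multiplication. By (7), $r_\xi(F_\xi)$ is contained in the span of tensors $x'\otimes x''$ such that $\theta$ is positive on the nonzero suffix weights of $x'$ and negative on the nonzero prefix weights of $x''$. For such a tensor, $x'x''\in F_\xi$ and $r_\xi(x'x'')=x'\otimes x''$. Hence $p$ is an idempotent endomorphism of $F_\xi$. Also,
$$\langle px,y\rangle=\langle r_\xi x,r_\xi y\rangle\qquad(x,y\in F_\xi).\tag{8}$$
Thus $p$ is an orthogonal projection. By (3), $\operatorname{ord}r_\xi x=\operatorname{ord}px\ge\operatorname{ord}x$.

Let $M$ be the matrix of $r_\xi|_{F_\xi}$ in the dual canonical bases. We have just shown that its entries are regular at $q=0$. They are the structure constants $\langle G^*(a),G(a')G(a'')\rangle$, so by (Q1) they are integers.

By (8), $M^{\mathsf T}M$ is the matrix of $p$ at $q=0$. It is therefore a symmetric idempotent integer matrix $(n_{st})$. The equations $n_{ss}=\sum_tn_{st}^2$ force it to be diagonal with entries $0$ and $1$. So each column of $M$ is zero or a signed unit vector, and the nonzero columns are mutually orthogonal. This proves $(*)$, with multiples $\pm1$. It also shows that
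$$pG^*(a)\equiv G^*(a)\quad\text{whenever }G^*(a)\in F_\xi\text{ and }r_\xi G^*(a)\ne0.\tag{9}$$

*Step 3: equality of the polytopes.* Injective $\theta$ are dense among all functionals. So $(*)$ implies, for each basis, that $\Pi(X_a)\subset\Pi(x)$ whenever $X_a$ occurs in $x$.

Fix a sequence $i_1,i_2,\dots$ containing each index infinitely often. For homogeneous $x\ne0$, consider the lexicographically largest $(n_1,n_2,\dots)$ with $\cdots\partial_{i_2}^{n_2}\partial_{i_1}^{n_1}x\ne0$. By (Q3), for $x=X_a$ in either basis this is the string datum of $a$, which determines $a$. Order $B$ by string data. The transition matrices between the two bases are then triangular with nonzero diagonal.

In particular, each of $G^*(a)$ and $[L(a)]$ occurs in the other. This proves parts 1 and 2.

*Step 4: equality of the factorizations.* Given a vertex $\xi$ of $\Pi(a)$, choose an injective $\theta$ maximized there. Let $(a',a'')$ and $(g',g'')$ be the pairs attached to $a$ in Steps 1 and 2.

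Expand $[L(a)]\in F_\xi$ in the dual canonical basis and apply $r_\xi$. By $(*)$, the tensor $G^*(g')\otimes G^*(g'')$ occurs in $[L(a')]\otimes[L(a'')]$. Triangularity gives $g'\le a'$ and $g''\le a''$. Exchanging the bases gives the opposite inequalities. So the pairs coincide, and (9) completes part 3. ∎

For a point $\Gamma=\{\xi\}$ put $r_\Gamma=r_\xi$. For a segment $\Gamma=[\xi,\xi+\beta]$ with $\xi,\beta\in Q_+$, put $r_\Gamma=(1\otimes r_\beta)r_\xi$.

**Lemma 4.2.**

1. *Each edge of $\Pi(a)$ has the form $[\xi,\xi+\beta]$ with $\beta\in Q_+$. If $a=a'\nabla a''$ is the factorization at $\xi$, then $\beta$ is a vertex of $\Pi(a'')$.*
2. *Let $x=\sum t_aG^*(a)$ be homogeneous. Let $\Gamma$ be a point or segment as above which is a face of a polytope $\Sigma\supset\Pi(x)$. Then*
$$\operatorname{ord}r_\Gamma x=\min\{\operatorname{ord}t_a:\ \Gamma\subset\Pi(a)\}.$$

*Proof.* 1. Let $[\xi,\zeta]$ be an edge with $\operatorname{ht}\xi\le\operatorname{ht}\zeta$. Since $L(a)$ is a quotient of $L(a')\circ L(a'')$, we can write $\zeta=\zeta'+\zeta''$ with $\zeta',\zeta''$ prefix weights of $L(a'),L(a'')$.

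The points $\zeta'$ and $\xi+\zeta''$ lie in $\Pi(a)$, and their midpoint is the midpoint of the edge. So both lie on the edge. As $\xi-\zeta'\in Q_+$ and $\operatorname{ht}\zeta'\ge\operatorname{ht}\xi$, we get $\zeta'=\xi$. Thus $\beta=\zeta-\xi=\zeta''$ lies in $Q_+\cap\Pi(a'')$. It is a vertex of $\Pi(a'')$ because $\xi+\Pi(a'')\subset\Pi(a)$.

2. If $t_a\ne0$, then $\Pi(a)\subset\Sigma$ by Proposition 4.1(2). If $\Gamma\not\subset\Pi(a)$, then $r_\Gamma G^*(a)=0$. Otherwise $\Gamma$ is a face of $\Pi(a)$. By part 1 and one or two applications of Proposition 4.1(3), $r_\Gamma G^*(a)$ is then a signed tensor product of dual canonical basis elements. Its factors determine $a$ through $\nabla$. So there is no cancellation between different $a$. ∎

## 5. Products along a ray

Let $\theta:Q\to\mathbb R$ be additive with kernel $\mathbb Z\delta$, where $0\ne\delta\in Q_+$. Let $A\subset\mathbf f$ be spanned by the homogeneous $x$ such that $|x|\in\mathbb Z_{\ge0}\delta$ and $\theta\le0$ on $\Pi(x)$. These are semistable elements in the sense of [Ba, §2]. We use the method of primitive generators from [SV].

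**Lemma 5.1.** *For nonzero homogeneous $x,y\in A$,*
$$\operatorname{ord}(xy)=\operatorname{ord}x+\operatorname{ord}y-\tfrac12\max\{0,(|x|,|y|)\}.$$

*Proof.* The space $A$ is a subalgebra. Put $r_A=\sum_{n\ge0}r_{n\delta}$. If a word of an element of $A$ is cut at a point where $\theta=0$, then $\theta\le0$ on all prefixes of both pieces. Hence $r_A(A)\subset A\otimes A$. The map $r_A$ is multiplicative on $A$, since two nonpositive values of $\theta$ sum to zero only when both vanish. It is adjoint to multiplication on $A$.

Let $A_+$ be the part of positive degree, and let $Z$ be the orthogonal complement of $A_+^2$ in $A_+$. By (3), $A_+=Z\oplus A_+^2$, so $Z$ generates $A$. Nondegeneracy gives $r_Az=z\otimes1+1\otimes z$ for $z\in Z$.

Choose a homogeneous orthogonal basis $\{z_k\}$ of $Z$ with $\operatorname{ord}z_k=0$. Write $z_{\mathbf k}=z_{k_1}\cdots z_{k_n}$. Iterating $r_A$ gives
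$$\langle z_{\mathbf k},z_{\mathbf l}\rangle=\prod_s\langle z_{k_s},z_{k_s}\rangle\ \sum_w\ \prod_{\substack{s<t\\ w(s)>w(t)}}q^{-(|z_{k_s}|,|z_{k_t}|)},\tag{10}$$
where $w$ runs over the permutations carrying $\mathbf k$ to $\mathbf l$. There are three cases.

*Case $(\delta,\delta)<0$.* The Gram matrix (10) is regular at $q=0$, where it is diagonal with positive entries. Hence $\operatorname{ord}\sum t_{\mathbf k}z_{\mathbf k}=\min\operatorname{ord}t_{\mathbf k}$. A free associative algebra over $\mathbb Q$ is a domain, so the order is additive on products.

*Case $(\delta,\delta)=0$.* By (10) and nondegeneracy, the $z_k$ commute. Distinct commutative monomials are orthogonal and have order $0$. The same argument applies with a polynomial ring.

*Case $(\delta,\delta)>0$.* If $k\neq l$, the element $z_kz_l-z_lz_k$ has squared norm
$$2\langle z_k,z_k\rangle\langle z_l,z_l\rangle\bigl(1-q^{-(|z_k|,|z_l|)}\bigr).$$
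Its lowest coefficient is negative, contradicting (3). So $A$ consists of scalars or has a single generator $z$. In the latter case, (10) and (3) give $\operatorname{ord}z^n=-\frac12\binom n2(|z|,|z|)$. The formula follows from $\binom{n+n'}2-\binom n2-\binom{n'}2=nn'$. ∎

## 6. Proof of Theorem B

We work with the quantum group of the enlarged datum (4). Translate $P_1+P_2$ by $-\operatorname{wt}b$, and regard $E$ as an edge of $\Sigma_0=\Pi(b_1)+\Pi(b_2)$. Let $v$ be its lower endpoint. The symbols $\mu,\beta,\gamma$ keep their meanings from §1.

**Step 1: containment in $P$ is detected by an order.** Put
$$x=G^*(\hat b_1),\qquad y=G^*(b_2),\qquad\Sigma=\Pi(\hat b_1)+\Pi(b_2)\supset\Pi(xy).$$
Consider a functional equal to $-1$ on each $\alpha_i$, $i\in I$, and very large on $\alpha_o$. Its unique maximum on $\Sigma$ is at $|\hat b_1|$. So $|\hat b_1|$ is a vertex of $\Pi(\tilde b)\subset\Sigma$, and the factorization there is $\tilde b=\hat b_1\nabla b_2$. Proposition 4.1(3) gives
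$$xy\equiv\pm G^*(\tilde b).\tag{11}$$

By Lemma 3.1(1) and (5), the faces of $\Sigma$ and $\Pi(\tilde b)$ on which the $\alpha_o$-coordinate vanishes are $\Sigma_0$ and $\Pi(b)$. In particular, $v$ and $E$ are faces of $\Sigma$.

For $\Gamma=\{v\}$ or $E$, put $D(\Gamma)=\operatorname{ord}r_\Gamma(xy)$. Lemma 4.2(2) and (11) give
$$D(E)\ge D(v)\ge0,\qquad D(\Gamma)=0\iff\Gamma\subset\Pi(b).\tag{12}$$

**Step 2: computing $D(E)-D(v)$.** Write $v=v_1+v_2$, with $v_1,v_2$ vertices of $\Pi(b_1),\Pi(b_2)$. By Proposition 4.1(3) and Lemma 4.2(1), there are dual canonical basis elements satisfying
$$
\begin{aligned}
r_{v_1}x&=\pm x_1\otimes x_{23},& r_\beta x_{23}&=\pm x_2\otimes x_3,& x_{23}&\equiv\pm x_2x_3,\\
r_{v_2}y&=\pm y_1\otimes y_{23},& r_\gamma y_{23}&=\pm y_2\otimes y_3 .
\end{aligned}
$$
Here $x_2=1$ if $\beta=0$, and $y_2=1$ if $\gamma=0$.

A vertex of a Minkowski sum is a sum of points of the summands in only one way. Therefore, with $N=(|x_{23}|,|y_1|)$,
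$$
\begin{aligned}
r_v(xy)&=\pm q^{-N}\,x_1y_1\otimes x_{23}y_{23},\\
r_E(xy)&=\pm q^{-N-(|x_3|,\gamma)}\,x_1y_1\otimes x_2y_2\otimes x_3y_3 .
\end{aligned}\tag{13}
$$
Both are nonzero because $\mathbf f$ is a domain. We evaluate the factors in turn.

The only point of $\Pi(x)=\Pi(\hat b_1)$ with $\alpha_o$-coordinate $1$ is $|\hat b_1|$. So all words of $x$ end in $o$, and the same holds for $x_{23}$ and $x_3$. The pairs $(x_{23},y_{23})$ and $(x_3,y_3)$ are therefore unmixed, and their products have order $0$.

Next, $|x_3|=\alpha_o+\lambda_1-\mu$. By (4),
$$-(|x_3|,\zeta)=(\mu,\zeta)\qquad\text{for all }\zeta\in Q.\tag{14}$$

Finally, let $\delta\in Q_+$ be the primitive vector parallel to $E$. The functionals whose maximum face on $\Sigma_0$ is exactly $E$ form a nonempty open subset of $\delta^\perp$. Choose one, $\theta$, whose kernel on $Q$ is $\mathbb Z\delta$. Since $v_1+\Pi(x_2)\subset\Pi(b_1)$ and $v_2+\Pi(y_2)\subset\Pi(b_2)$, both $x_2$ and $y_2$ lie in the algebra $A$ of §5.

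Now (13), (14) and Lemma 5.1 give
$$D(E)-D(v)=(\mu,\gamma)-\tfrac12\max\{0,(\beta,\gamma)\}.\tag{15}$$
If $(\beta,\gamma)\ge0$, the right side is $m(E)$, and the theorem follows from (12).

**Step 3: the case $(\beta,\gamma)<0$.** Here $\beta$ and $\gamma$ are nonzero. We show that $(\mu,\beta)>0$ by computing the order of $\langle x_3x_2,x_2x_3\rangle$ in two ways.

Let $\zeta\ne0$ be a prefix weight of $x_3$ not involving $\alpha_o$. Then $\mu+\zeta\in P_1\setminus E_1$, so $\theta(\zeta)<0$. Hence $\theta(\beta-\zeta)>0$, and $\beta-\zeta$ is not a prefix weight of $x_2$. Thus only one term contributes to $r_\beta(x_3x_2)$. By (14),
$$r_\beta(x_3x_2)=(1\otimes x_3)(x_2\otimes1)=q^{(\mu,\beta)}x_2\otimes x_3 .$$
It follows that $\langle x_3x_2,x_2x_3\rangle$ has order exactly $(\mu,\beta)$.

On the other hand, $x_3x_2$ is a linear combination of monomials ending in some $f_i$ with $i\in I$, while all words of $x_{23}$ end in $o$. So $\langle x_3x_2,x_{23}\rangle=0$. The pair $(x_3,x_2)$ is unmixed, so $\operatorname{ord}(x_3x_2)=0$. Since $x_2x_3\equiv\pm x_{23}$, the pairing $\langle x_3x_2,x_2x_3\rangle$ has positive order.

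Therefore $(\mu,\beta)>0$, and so $(\mu,\gamma)>0$. Then $m(E)>0$, and (15) gives $D(E)>0$. By (12), $E$ does not lie in $P$, as the theorem asserts. ∎

## 7. Proof of Corollary C

**1.** If $P=P_1+P_2$, Theorem B gives $m(E)=0$ for all $E$. Conversely, suppose all $m(E)$ vanish. The lowest vertex of $P_1+P_2$ is $\operatorname{wt}b\in P$, and every other vertex is the upper endpoint of an edge. By Theorem B and induction on height, all vertices lie in $P$. Together with (1), this gives equality.

**2.** By Theorem A, $P=P_1+\operatorname{wt}b_2$ exactly when $\lambda=\lambda_1+\operatorname{wt}b_2$. This says that $1\otimes b_2$ is a highest element and that $b_1\otimes b_2$ is reached from it by lowering operators acting only on the first factor.

Choose an integral weight $\kappa$ with $\kappa(\alpha_i^\vee)=\lambda_1(\alpha_i^\vee)-\varepsilon_i(b_2)$. By (2), $1\otimes b_2$ is highest exactly when $\kappa$ is dominant. In that case let $a\in B(\kappa)\subset B(\lambda_1)$. Again by (2), $\tilde f_i$ acts on the first factor of $a\otimes b_2$ exactly when $\tilde f_ia\ne0$ in $B(\kappa)$. So the first factors that can be reached form $B(\kappa)$. The condition is therefore $\varepsilon_i^*(b_1)\le\kappa(\alpha_i^\vee)$ for all $i$.

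**3.** Let $\theta$ range over the functionals whose kernel on $Q$ is generated by a nonzero element of $Q_+$. For Minkowski sums $S,T$ of our polytopes, the faces maximizing $\theta$ are points or parallel segments. Let $m_\theta(S,T)$ be the pairing of the midpoint of the face of $S$ with the upward vector of the face of $T$. This is additive in $S$.

Write $P_j=P(b_j)$. By Theorem B, $m_\theta(P_j,P_k)\ge0$. By part 1, it vanishes for all $\theta$ exactly when $P(b_j\otimes b_k)=P_j+P_k$.

We use induction on $n$. With $S=P(b_1\otimes\dots\otimes b_{n-1})$, Theorem A and the induction hypothesis give
$$P(b_1\otimes\dots\otimes b_n)\subset S+P_n\subset P_1+\dots+P_n .$$
Minkowski addition of polytopes is cancellative. So equality holds throughout exactly when $S=P_1+\dots+P_{n-1}$ and
$$0=m_\theta(S,P_n)=\sum_{j<n}m_\theta(P_j,P_n)\quad\text{for all }\theta .$$
By induction, the first condition is equality for all pairs $j<k<n$. By nonnegativity, the second is equality for all pairs $(j,n)$. ∎
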